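\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Sturmian Words and a Triangular Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\CC}{{\mathcal C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newenvironment{xmp}{\par\bigskip\noindent{\bf Example:}\ }{\hfill$\square$\par\bigskip}

\begin{document}
\maketitle

\begin{abstract}
An infinite sequence of 0s and 1s is Sturmian if it has exactly $n+1$ factors of
each length $n$. O'Bryant proved that these factors, read as points of $\R^n$, span a
simplex of volume $1/n!$. We deduce this directly from the definition, using only the
pigeonhole principle and the multiplicativity of the determinant.
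\end{abstract}

\section{Introduction}\label{sec.Introduction}

Let $\N=\{0,1,2,\dots\}$. A {\em binary word} is a function $W\colon\N\to\{0,1\}$,
and its {\em factors of length $n$} are the members of
 $$F_n(W):=\left\{(W(i),W(i+1),\dots,W(i+n-1))^T \colon i\in\N\right\}.$$
The set $F_0(W)$ has one member, the empty vector. One calls $W$ {\em Sturmian} when
$|F_n(W)|=n+1$ for all $n\ge0$. For background on these words, see
\cite[Chapter~2]{Lothaire} or the recent notes of Andrieu~\cite{Andrieu}.

Throughout, $n$ denotes a positive integer. Our purpose is to give a short proof of
the main result of~\cite{OBryant}.

\begin{thm}[O'Bryant]\label{thm.Volume}
For every Sturmian word $W$ and every $n$, the $n+1$ points of $F_n(W)$ are the
vertices of a simplex in $\R^n$ of volume $\frac1{n!}$.
\end{thm}

The reason is that, for each $k\le n$, some two of the vertices first disagree in
coordinate $k$. The $n$ edges found in this way form a triangular matrix with 1s on
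the diagonal, and this forces the determinant of the simplex to divide 1.

O'Bryant's proof begins with the theorem of Morse \& Hedlund~\cite{MH} that every
Sturmian word codes an irrational rotation. He expresses the matrix of the simplex
through the permutation that sorts $\{\alpha\},\dots,\{n\alpha\}$, where $\alpha$ is
the rotation number, and then shows that this matrix lies in a representation of the
symmetric group. He also notes that a direct proof that the partial-sum operator
conjugates the matrix to a permutation matrix would give another route. Such a
shortcut still needs the rotation.

Later work offers two more routes. Perrin \& Restivo~\cite{PR} show that
lexicographically consecutive factors of a Sturmian word have the form
$x01y,\,x10y$ or $x0,\,x1$, from which the determinant is easily computed. Here the
work lies in the structure theorem; Bucci, De~Luca \& Zamboni~\cite{BDZ}, who trace
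it to a result of Jenkinson \& Zamboni, prove it using balance and Christoffel words.
Closest to our argument is the paper of Reutenauer \& Shallit~\cite{RS}, who
determine all $n+1$ signed maximal minors of the matrix of factors. They show that,
up to a common sign, the list of minors for one length comes from the list for the
next length by merging two neighbors into their sum. The total of the list is $\pm n!$
times the volume, so Theorem~\ref{thm.Volume} follows by induction. Their recursion
rests on subtracting two rows $x1$ and $x0$, an elementary step, though they locate
these rows by means of Christoffel matrices.

We use the same subtraction. The existence of such an $x$, a {\em right special
factor}, is classical (see \cite[Proposition~1.9]{Andrieu}). Our contribution is to
make the subtractions for all lengths at once, inside $F_n(W)$, and to finish by
divisibility. No structure theory of Sturmian words is then needed, nor any particular
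ordering of the factors, expansion in minors, or induction. None of the results cited
above is used.

The proof occupies Subsections~\ref{sub.Edges} and~\ref{sub.Proof}.
Subsection~\ref{sub.Other} records what can be said of other binary words, and
Section~\ref{sec.Questions} poses two questions.

\section{Sturmian Words}\label{sec.Sturmian}

\subsection{Differences of Factors}\label{sub.Edges}

\begin{lem}\label{lem.Edges}
Let $W$ be a binary word and $1\le k\le n$. If $|F_k(W)|>|F_{k-1}(W)|$, then there
are $\vec a_k,\vec b_k\in F_n(W)$ with
 $$\vec a_k-\vec b_k=(\underbrace{0,\dots,0}_{k-1},1,*,\dots,*)^T.$$
\end{lem}

\begin{proof}
Deleting the last letter maps $F_k(W)$ into the smaller set $F_{k-1}(W)$. Hence two
distinct factors of length $k$ share their first $k-1$ letters, so that one ends in 1
and the other in 0. Pick an occurrence of each in $W$, and read $n-k$ further letters
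to obtain $\vec a_k$ and $\vec b_k$, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.Volume}}\label{sub.Proof}

\begin{proof}[Proof of Theorem~\ref{thm.Volume}]
List $F_n(W)$ in any order as $\vec v_1,\dots,\vec v_{n+1}$, and let $\MM$ be the
integer matrix with columns $\vec v_j-\vec v_{n+1}$ ($1\le j\le n$). The convex hull
of $F_n(W)$ has volume $|\det\MM|/n!$.

As $W$ is Sturmian, Lemma~\ref{lem.Edges} applies for $k=1,\dots,n$. The matrix $\TT$
with columns $\vec a_k-\vec b_k$ is lower triangular with 1s on the diagonal. Each of
its columns has the form
 $$\vec v_i-\vec v_j=(\vec v_i-\vec v_{n+1})-(\vec v_j-\vec v_{n+1}),$$
so $\TT=\MM\CC$ for an $n\times n$ integer matrix $\CC$. Therefore
 $$\det\MM\cdot\det\CC=\det\TT=1.$$
Both determinants on the left are integers, whence $\det\MM=\pm1$.
\end{proof}

\begin{xmp}
The Fibonacci word $0100101001001\cdots$ has the factors $\vec v_1=101$,
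$\vec v_2=100$, $\vec v_3=010$, $\vec v_4=001$ of length 3. Taking
$\vec v_2-\vec v_3$, $\vec v_3-\vec v_4$, $\vec v_1-\vec v_2$ as the columns of
$\TT$, the equation $\TT=\MM\CC$ reads
 $$\begin{pmatrix} 1&0&0\\ -1&1&0\\ 0&-1&1\end{pmatrix}
  =\begin{pmatrix} 1&1&0\\ 0&0&1\\ 0&-1&-1\end{pmatrix}
   \begin{pmatrix} 0&0&1\\ 1&0&-1\\ -1&1&0\end{pmatrix}.$$
The tetrahedron has volume $\frac16$.
\end{xmp}

\subsection{Other Binary Words}\label{sub.Other}

For a given $n$, the proof uses $|F_k(W)|=k+1$ only for $k\le n$. It thus applies
equally to the word $0^n111\cdots$, which is neither Sturmian nor, when $n\ge2$,
balanced. The single equation $|F_n(W)|=n+1$ would not suffice: the word
$001100110011\cdots$ has four factors of length 3, and all lie in the plane
$x_1+x_3=1$.

Letting $n$ vary gives two characterizations.

\begin{prop}
Let $W$ be a binary word.
\renewcommand{\theenumi}{\roman{enumi}}
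\begin{enumerate}
\item $W$ is not eventually periodic iff, for every $n$, the differences of members
of $F_n(W)$ generate the group $\Z^n$.
\item $W$ is Sturmian iff, for every $n$, the convex hull of $F_n(W)$ has volume
$\frac1{n!}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Deleting the last letter maps $F_k(W)$ onto $F_{k-1}(W)$. If this map is a
bijection for some $k$, then each block of $k-1$ letters determines the next letter;
since some block recurs, $W$ is eventually periodic. So if $W$ is not eventually
periodic, Lemma~\ref{lem.Edges} applies for all $k\le n$, and the vectors
$\vec a_k-\vec b_k$ form a basis of $\Z^n$. Conversely, if $W$ is eventually periodic
then $|F_n(W)|$ is bounded, and so is the rank of the group that the differences
generate.

(ii) One direction is Theorem~\ref{thm.Volume}. For the other, suppose that the
convex hull $K$ of $F_n(W)$ has volume $1/n!$. Then $F_n(W)$ contains $n+1$ affinely
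independent points. They have integer coordinates, so they span a simplex
$S\subseteq K$ of volume at least $1/n!$. A proper closed subset of a convex body has
smaller volume than the body, so $S=K$. Each member of $F_n(W)$ is an extreme point
of the cube $[0,1]^n\supseteq S$, and hence is a vertex of $S$. Thus $|F_n(W)|=n+1$.
\end{proof}

\section{Unanswered Questions}\label{sec.Questions}

Our argument leaves two neighboring cases open. If $W$ is periodic with least period
$n+1$, then $|F_n(W)|=n+1$, but the hypothesis of Lemma~\ref{lem.Edges} can fail.
Which such words give a simplex of volume $1/n!$?

If $W$ is not eventually periodic, then $F_n(W)$ spans a lattice polytope of
dimension $n$, so $n!$ times its volume is a positive integer. How does this integer
grow for the Thue--Morse word, or for other words with $|F_n(W)|=O(n)$?

\end{document}
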